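\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Approximations to values of the digamma function]{Rational approximations to values of the digamma function from one Laurent polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2010, T.~and Kh.~Hessami Pilehrood extended Aptekarev's approximations of Euler's constant to the numbers $\ln b-\psi(a+1)$, with explicit numerators and denominators and exact asymptotics. We give a short self-contained proof of their theorem. The denominator and the remainder come from integrating the same Laurent polynomial over a circle and over a segment. Expanding this polynomial gives the explicit formulas, and a single elementary estimate gives both asymptotic formulas. We also shorten the proof of their theorem on the denominators of Rivoal's approximations.
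\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.} Fix real numbers $a>-1$ and $b>0$. The Rodrigues formula
\begin{equation}
Q_n^{(a,b)}(x)=\frac{1}{n!^2}\,\frac{x^{-a}e^{bx}}{1-x}
\bigl(x^n(x^{n+a}(1-x)^{2n+1}e^{-bx})^{(n)}\bigr)^{(n)}
\label{rod}
\end{equation}
defines multiple orthogonal polynomials of Jacobi--Laguerre type \cite{abv}. Our subject is the sequence of integrals
$$
E_n=\frac{b^{2n+a+1}}{\Gamma(a+1)}\int_0^{\infty}Q_n^{(a,b)}(x)\,x^ae^{-bx}\ln x\,dx .
$$
Aptekarev and his collaborators \cite{ap} used the case $a=0$, $b=1$ to approximate Euler's constant $\gamma$; the asymptotics in that case were studied by Aptekarev and Lysov \cite{al}. The general case, together with explicit formulas, is the main result of T.~and Kh.~Hessami Pilehrood \cite{hp}, and is stated as Theorem~\ref{t1} below.

The proof in \cite{hp} consists of three separate computations. The explicit formulas come from differentiation identities for the Gauss hypergeometric function. The denominator is estimated by a reduction taken over from \cite[pp.~56--59]{al}, followed by the saddle point method. The remainder is transformed into a double integral and estimated by the multidimensional Laplace method, with a phase that depends on $n$. The same scheme is used in \cite{hp1} for quotients of gamma values, where a limit passage also gives a shorter expression for the numerator. For $a=0$, $b=1$, an interpretation through Meijer $G$-functions is given in \cite{hp2}. The more recent papers \cite{vw,km} construct further approximations to $\gamma$ and analyse them by contour integrals and the asymptotic theory of difference equations.

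Here we derive the whole theorem from the Laurent polynomial
$$
\Phi(u)=(1-u)^n(1-x/u)^n .
$$
Besides calculus, the proof uses only Euler's integral for the gamma function and Stirling's formula for $(2n)!$.

We write $\psi=\Gamma'/\Gamma$, $(a)_n=a(a+1)\cdots(a+n-1)$, $H_n(a)=\sum_{k=1}^n1/(k+a)$, $H_n=H_n(0)$ and $D_n=\operatorname{lcm}(1,\dots,n)$. Empty sums are $0$, while empty products and $D_0$ are $1$. Implied constants depend only on $a$ and $b$.

\begin{theorem}[{\cite[Theorem 1]{hp}}] \label{t1}
For every integer $n\ge0$,
$$
E_n=p_n-q_n(\ln b-\psi(a+1)),
$$
where $q_n\in{\mathbb Z}[a,b]$ and $p_n\in D_n^{-1}{\mathbb Z}[a,b]$ are given by
\begin{align*}
q_n&=\sum_{k=0}^n\binom nk^2(a+1)_{n+k}\,b^{n-k},\\
p_n&=\sum_{k=0}^n\binom nk^2(a+1)_{n+k}\,b^{n-k}H_{n+k}(a)\\
&\quad-2\sum_{k=1}^n\sum_{m=0}^k\sum_{l=0}^{n-k}\frac{(-1)^{m+k}}{k}
\binom n{k+l}\binom km\binom{n-k}l(a+1)_{m+n+l}\,b^{n-m-l}.
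\end{align*}
As $n\to\infty$,
\begin{equation}
\begin{split}
q_n&=(2n)!\,\frac{e^{\sqrt{2bn}}}{n^{1/4-a}}\bigl(c(a,b)+O(n^{-1/2})\bigr),\\
E_n&=(2n)!\,\frac{e^{-\sqrt{2bn}}}{n^{1/4-a}}\bigl(2\pi c(a,b)+O(n^{-1/2})\bigr),
\end{split}
\label{asy}
\end{equation}
where
$$
c(a,b)=\frac{2^a}{\sqrt{\pi}\,(8b)^{1/4}e^{3b/8}\,\Gamma(a+1)} .
$$
\end{theorem}

The statement in the arXiv version of \cite{hp} has the misprint $-e^{\sqrt{2bn}}$ for $e^{-\sqrt{2bn}}$; Lemma~5 of that paper has the form (\ref{asy}). Dividing one formula by the other gives the rate of convergence.

\begin{corollary}
If $a$ and $b$ are rational, then so is $p_n/q_n$, and
$$
\frac{p_n}{q_n}-(\ln b-\psi(a+1))=2\pi e^{-2\sqrt{2bn}}\bigl(1+O(n^{-1/2})\bigr).
$$
\end{corollary}

{\bf 2.} A second, independent result of \cite{hp} settles two conjectures of Rivoal \cite{ri} on denominators. For an integer $s\ge1$, define the multiple Laguerre polynomials and their kernel by
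$$
A_{0,n}=1,\qquad A_{s,n}(x)=\frac{e^x}{n!}\bigl(x^ne^{-x}A_{s-1,n}(x)\bigr)^{(n)},
$$
$$
K_{s,n}(x,t)=(n+1)^s\,\frac{A_{s,n+1}(t)A_{s,n}(x)-A_{s,n}(t)A_{s,n+1}(x)}{t-x}.
$$
Then $-\int_0^\infty K_{s,n}(x,t)e^{-t}\ln t\,dt=Q_{s,n}(x)\gamma-P_{s,n}(x)$, where
$$
Q_{s,n}(x)=\int_0^\infty\! K_{s,n}(x,t)e^{-t}dt,\qquad
P_{s,n}(x)=\int_0^\infty\! K_{s,n}(x,t)(\ln t+\gamma)e^{-t}dt .
$$

\begin{theorem}[{\cite[Theorem 2]{hp}}] \label{t2}
For every integer $n\ge0$ we have $n!^{s-1}Q_{s,n}\in{\mathbb Z}[x]$. If $s\ge2$, then also $D_n\,n!^{s-1}P_{s,n}\in{\mathbb Z}[x]$.
\end{theorem}

Rivoal's conjectures concern $s=2$ and $s=3$. The condition $s\ge2$ is absent from the arXiv version of \cite{hp}, but it cannot be omitted; see the end of Section~4.

\section{Auxiliary lemmas.}

For a fixed integer $n\ge0$ and for $x>0$, put
$$
\Phi(u)=\Bigl(1+x-u-\frac xu\Bigr)^n=\sum_{k=-n}^n\varphi_k(x)u^k,
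\qquad R(x)=\int_1^x\Phi(u)\,\frac{du}{u}.
$$
The factorization $\Phi(u)=(1-u)^n(1-x/u)^n$ shows that
$$
\varphi_0(x)=\sum_{k=0}^n\binom nk^2x^k .
$$
The function $R$ is classical: it is the remainder of the diagonal Pad\'e approximation to the logarithm at $x=1$ (cf.~\cite{ar}). We prove the two properties that we need. In the first, the change of variable between two rounds of differentiation is the device of \cite[Lemma~4]{hp}, in the manner of Beukers \cite{be}.

\begin{lemma} \label{l1}
The function $f(x)=\ln x/(x-1)$, with $f(1)=1$, is smooth on $(0,\infty)$, and
$$
(x-1)^{2n+1}\bigl(x^nf^{(n)}(x)\bigr)^{(n)}=n!^2R(x).
$$
\end{lemma}

{\bf Proof.} For integers $j,k\ge0$ let
$$
f_{j,k}(x)=\int_0^1\frac{t^j(1-t)^k\,dt}{(1+t(x-1))^{j+1}}
=\frac{1}{(x-1)^{j+k+1}}\int_1^x\Bigl(1-\frac1u\Bigr)^j(x-u)^k\,\frac{du}{u},
$$
the second form being valid for $x\ne1$. The first form shows that these functions are smooth and that $f_{0,k}^{(n)}=(-1)^nn!\,f_{n,k}$. The second gives $f_{0,0}=f$, $(x-1)^{2n+1}f_{n,n}=R$ and, on replacing $u$ by $x/u$, $x^nf_{n,0}=f_{0,n}$. Therefore
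$(x^nf^{(n)})^{(n)}=(-1)^nn!\,f_{0,n}^{(n)}=n!^2f_{n,n}$. \qed

\begin{lemma} \label{l2}
For $x>0$,
$$
R(x)=\varphi_0(x)\ln x-2\sum_{k=1}^n\frac{(x-1)^k}{k}\sum_{l=0}^{n-k}\binom n{k+l}\binom{n-k}lx^l .
$$
\end{lemma}

{\bf Proof.} Since $\Phi(x/u)=\Phi(u)$, we have $\varphi_{-k}=x^k\varphi_k$, and termwise integration gives
\begin{equation}
R(x)=\varphi_0(x)\ln x+2\sum_{k=1}^n\frac{x^k-1}{k}\,\varphi_k(x).
\label{term}
\end{equation}
On a large circle in the $u$-plane we have two uniformly convergent expansions
$$
\sum_{k\ge1}\frac{x^k-1}{ku^k}=\ln\frac{u-1}{u-x}=-\sum_{k\ge1}\frac{(x-1)^k}{k(x-u)^k}.
$$
Multiply by $\Phi(u)$ and take constant terms of the Laurent series on that circle. The left side gives the sum in (\ref{term}). On the right, the constant term of
$$
\Phi(u)(x-u)^{-k}=(-u)^{-k}(1-u)^n(1-x/u)^{n-k}
$$
is $\sum_{l=0}^{n-k}\binom n{k+l}\binom{n-k}lx^l$ if $k\le n$, and is $0$ if $k>n$. \qed

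\section{Rational approximations to $\ln b-\psi(a+1)$.}

For a function $g$ on $(0,\infty)$ write
$$
\langle g\rangle=\frac{b^{2n+a+1}}{\Gamma(a+1)}\int_0^\infty g(x)\,x^{n+a}e^{-bx}\,dx .
$$

\begin{lemma} \label{l3}
The sums $p_n$, $q_n$ of Theorem {\rm\ref{t1}} satisfy
$$
q_n=\langle\varphi_0\rangle,\qquad E_n=\langle R\rangle=p_n-q_n(\ln b-\psi(a+1)),
$$
and $q_n,\,D_np_n\in{\mathbb Z}[a,b]$.
\end{lemma}

{\bf Proof.} Let $w=x^{n+a}(x-1)^{2n+1}e^{-bx}$. By (\ref{rod}), the integrand in the definition of $E_n$ is $n!^{-2}f\cdot(x^nw^{(n)})^{(n)}$. Integrating by parts $2n$ times, we get
$$
\int_0^\infty f\cdot(x^nw^{(n)})^{(n)}\,dx=\int_0^\infty (x^nf^{(n)})^{(n)}\,w\,dx .
$$
Indeed, as $x\to0$ the $j$th derivatives of $f$ and $x^nf^{(n)}$ are $O_n(x^{-j}|\ln x|)$, and those of $w$ and $x^nw^{(n)}$ are $O_n(x^{n+a-j})$, for $j\le n$. So every boundary term is $O_n(x^{a+1}|\ln x|)$ and tends to zero. At infinity the boundary terms decay exponentially. Lemma~\ref{l1} now gives $E_n=\langle R\rangle$.

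Euler's integral and its derivative with respect to the exponent give
$$
\langle x^k\rangle=(a+1)_{n+k}\,b^{n-k},\qquad
\langle x^k\ln x\rangle=\langle x^k\rangle\bigl(H_{n+k}(a)+\psi(a+1)-\ln b\bigr).
$$
Thus $\langle\varphi_0\rangle=q_n$, and Lemma~\ref{l2}, with $(x-1)^k$ expanded binomially, gives the stated value of $\langle R\rangle$. The inclusions hold because $(a+1)_mH_m(a)=\frac{d}{da}(a+1)_m\in{\mathbb Z}[a]$ and $k\mid D_n$ for $1\le k\le n$. \qed

\medskip

Put $S_{1}=2\pi q_n$ and $S_{-1}=E_n$. The two formulas (\ref{asy}) then become one statement, which we prove by Laplace's method in its plainest form, a comparison with a fixed Gaussian.

\begin{lemma} \label{l4}
For $\eps=\pm1$, as $n\to\infty$,
$$
S_\eps=(2n)!\,n^{a-1/4}e^{\eps\sqrt{2bn}}\bigl(2\pi c(a,b)+O(n^{-1/2})\bigr).
$$
\end{lemma}

{\bf Proof.} Let $x=r^2$ with $r>0$. By the definitions of $\varphi_0$ and $R$,
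\begin{equation}
2\pi\varphi_0(r^2)=\int_{-\pi}^{\pi}\Phi(-re^{it})\,dt,\qquad
R(r^2)=\int_{-\ln r}^{\ln r}\Phi(re^{t})\,dt .
\label{paths}
\end{equation}
Hence, by Lemma~\ref{l3},
\begin{equation}
S_\eps=\frac{2b^{2n+a+1}}{\Gamma(a+1)}\int_0^\infty r^{2n+2a+1}e^{-br^2}
\int_{-T}^{T}\bigl((r+\eps)^2-rt^2\sigma(t)^2\bigr)^n\,dt\,dr,
\label{one}
\end{equation}
where
$$
T=\pi,\ \ \sigma(t)=\frac{\sin(t/2)}{t/2}\ \ \text{if }\eps=1;\qquad
T=\ln r,\ \ \sigma(t)=\frac{\sinh(t/2)}{t/2}\ \ \text{if }\eps=-1 .
$$
In both cases $T$ has the sign of $r+\eps$, and $\sigma(t)=1+O(t^2)$ near $t=0$. For $|t|\le|T|$, the base of the $n$th power is nonnegative and $\sigma(t)^2\ge4/\pi^2>1/3$.

Let $\lambda=\sqrt{2n/b}$. Discarding the line $r+\eps=0$, substitute
$$
r=\lambda+\xi,\qquad t=\frac{r+\eps}{\sqrt{nr}}\,\eta .
$$
The limits for $\eta$ are then in increasing order, and (\ref{one}) becomes
\begin{equation}
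S_\eps=N\iint_{{\mathbb R}^2}UV\,d\xi\,d\eta,\qquad
N=\frac{2b^{2n+a+1}\lambda^{4n+2a+3/2}}{\Gamma(a+1)\sqrt n}\,e^{-2n+\eps b\lambda},
\label{norm}
\end{equation}
where
\begin{align*}
U&=\Bigl(1+\frac\xi\lambda\Bigr)^{2n+2a+1/2}\Bigl(1+\frac{\xi+\eps}\lambda\Bigr)^{2n+1}
e^{-b\lambda(2\xi+\eps)-b\xi^2},\\
V&=\Bigl(1-\frac{\eta^2\sigma(t)^2}{n}\Bigr)^n
\end{align*}
in the region $r>0$, $r+\eps\ne0$, $|t|\le|T|$, and $UV=0$ elsewhere. We compare $UV$ with
$$
G=\exp\Bigl(-\frac{3b}2\xi^2-\frac b2(\xi+\eps)^2-\eta^2\Bigr)
=e^{-3b/8}\,e^{-2b(\xi+\eps/4)^2-\eta^2}.
$$
Set $\rho=1+|\xi|+|\eta|$ and $M=e^{-b\xi^2/2-\eta^2/3}$, so that $G\le M$. We claim that, for large $n$,
\begin{equation}
UV-G=O(\lambda^{-1}\rho^4M)\qquad\text{uniformly on }{\mathbb R}^2.
\label{key}
\end{equation}

Suppose first that $\rho^4\le\lambda$. Then $r\sim\lambda$ and $t^2=O(\eta^2/\lambda)=o(1)$ uniformly, so the point lies in the region above. Expand the logarithms by $\ln(1+y)=y-y^2/2+O(|y|^3)$. Since $2n=b\lambda^2$, the terms of order $\lambda$ cancel, leaving
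$$
\ln U=-\frac{3b}2\xi^2-\frac b2(\xi+\eps)^2+O(\rho^3/\lambda),\qquad
\ln V=-\eta^2+O(\rho^4/\lambda).
$$
Thus $UV=G\,(1+O(\rho^4/\lambda))$, which gives (\ref{key}).

If $\rho^4>\lambda$, it suffices to show that $UV=O(M)$ in the region. The inequality $|1+y|\le e^y$ holds for $y\ge-5/4$. Since $\xi>-\lambda$, it applies to all three powers in $UV$ once $\lambda\ge4$, and yields
$$
|U|\le\exp\Bigl(-b\xi^2+\frac{(2a+3/2)\xi+\eps}{\lambda}\Bigr)=O(e^{-b\xi^2/2}),
\qquad 0\le V\le e^{-\eta^2/3}.
$$
This proves (\ref{key}).

The function $\rho^4M$ is integrable and independent of $n$. Therefore
$$
\iint UV\,d\xi\,d\eta=\iint G\,d\xi\,d\eta+O(\lambda^{-1})=\frac{\pi e^{-3b/8}}{\sqrt{2b}}+O(n^{-1/2}).
$$
By Stirling's formula,
$$
N=(2n)!\,n^{a-1/4}e^{\eps\sqrt{2bn}}\,\frac{2^{a+3/4}b^{1/4}}{\sqrt\pi\,\Gamma(a+1)}\bigl(1+O(n^{-1})\bigr).
$$
The product of the two constants is $2\pi c(a,b)$, so (\ref{norm}) gives the lemma. \qed

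\medskip

Lemmas \ref{l3} and \ref{l4} contain all the assertions of Theorem~\ref{t1}.

\section{Proof of Theorem 2.}

We split the kernel as in \cite{hp}, but do not need the coefficients of the polynomials $A_m=A_{s,m}$. The map $g\mapsto e^x(x^me^{-x}g)^{(m)}$ preserves ${\mathbb Z}[x]$, so $m!^sA_m\in{\mathbb Z}[x]$. Hence
$$
n!^sK_{s,n}=A_n(t)\Delta_{n+1}-(n+1)^sA_{n+1}(t)\Delta_n,
$$
where $\Delta_m=m!^s(A_m(t)-A_m(x))/(t-x)\in{\mathbb Z}[x,t]$. It is therefore enough to show, for $m\in\{n,n+1\}$ and every integer $l\ge0$, that
$$
\mu:=\int_0^\infty\! t^lA_m(t)e^{-t}dt\in n!\,{\mathbb Z},\qquad
\nu:=\int_0^\infty\! t^lA_m(t)(\ln t+\gamma)e^{-t}dt\in\frac{n!}{D_n}{\mathbb Z},
$$
the latter for $s\ge2$. Integrating by parts $sm$ times gives the known Mellin transform (cf.~\cite[\S2.1]{vw} for its use when $s=2$)
$$
F(z):=\int_0^\infty t^zA_m(t)e^{-t}\,dt=(-1)^{sm}\binom zm^s\Gamma(z+1),\qquad z>-1 .
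$$
We have $\mu=F(l)$ and $\nu=F'(l)+\gamma F(l)$. If $l<m$, then $F$ has a zero of order $s$ at $l$, so $\mu=0$, and $\nu=0$ when $s\ge2$. If $l\ge m$, then $l\ge n$ and
$$
\mu=\pm\binom lm^sl!\in n!\,{\mathbb Z},\qquad \nu=\mu\bigl((s+1)H_l-sH_{l-m}\bigr).
$$
So $\nu$ is an integer combination of the numbers $l!/k$ with $1\le k\le l$. Each of these lies in $(n!/D_n){\mathbb Z}$, because $k$ divides $D_n$ if $k\le n$ and divides $l!/n!$ if $k>n$. \qed

\medskip

{\it Remark.} For $s=1$ and $n=2$, the coefficient of $x^2$ in $K_{1,2}$ is $-A_{1,2}(t)/2$, and $\nu=-1/2$ for $m=2$, $l=0$. The coefficient of $x^2$ in $P_{1,2}$ is thus $1/4$, and $D_2P_{1,2}\notin{\mathbb Z}[x]$.

\section{Concluding remarks.}

The integrals (\ref{paths}) are rescaled forms of the classical integrals of Laplace and Heine for the Legendre functions of the first and second kind. The factor $(r+1)^{2n+1}$ in $U$ also appears, in other variables, in the estimate of $q_n$ in \cite[Lemma~5]{hp}, which follows \cite{al}. The simplification comes from using the one function $R$ for both the arithmetic and the analysis, and from treating $q_n$ and $E_n$ together through (\ref{one}). Hypergeometric identities, the reduction from \cite{al}, and the computation of moving critical points and of a Hessian are then unnecessary, and (\ref{key}) controls the tails and the error term at once.

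Formula (\ref{one}) also explains the symmetry of (\ref{asy}). Passing from the circle to the segment replaces $r+1$ by $r-1$, which reverses the sign of $\sqrt{2bn}$ and leaves the integral of $G$ unchanged. The ratio $2\pi$ of the two constants is the factor in the formula for the constant term of $\Phi$.

\end{document}
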